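\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tg}{\operatorname{tg}}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gf}{\mathfrak f}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Frobenius Descent and Ihara Constants]
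{Frobenius Descent and the Zassenhaus Tower Criterion for Ihara Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ihara constant $A(q)$ is the upper limit of the ratio of the number of
rational points to the genus, for curves of growing genus over $\F_q$.
Ma, Xing and Xing recently improved the lower bounds for $A(2)$ and $A(3)$ by
means of a criterion for a wildly ramified ray class field to have an
infinite class field tower.

In this paper, we give a short proof of their criterion in full. It uses
Artin--Schreier theory over $\Fb$ in place of class field theory and the
truncation of ramification. The estimates for generators and for relations
both come from the fact that, on a finite vector space, the invariants and
the coinvariants of Frobenius have the same dimension.
\end{abstract}

\maketitle

\section{Introduction and main statements}

Let $q=p^e$ with $p$ prime, and write $N_q(g)$ for the largest number of
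rational places of a function field of genus $g$ with full constant field
$\F_q$. The Ihara constant is
\[
A(q)=\limsup_{g\to\infty}\frac{N_q(g)}{g}.
\]
Drinfeld and Vl\u{a}du\c{t} \cite{DV} proved that $A(q)\le\sqrt q-1$, and
equality holds for square $q$ by \cite{Ihara,TVZ}. Recursive towers give
strong lower bounds over all non-prime fields \cite{BBGS}.

Over prime fields, the best lower bounds come from the class field tower
method of Serre \cite{Se83}, which was developed further in
\cite{Schoof,NX,XY}. Kuhnt \cite{Kuhnt} built the tower above a wildly
ramified $p$-extension $K/k$ and applied the Golod--Shafarevich theorem to
its Galois group over $k$. Duursma and Mak \cite{DM} turned this method into
a numerical criterion and obtained $A(2)\ge0.316999\cdots$. In 2026, Ma, Xing
and Xing \cite[Theorem 1.1]{MXX} sharpened the criterion by weighting
relations according to their Zassenhaus degrees. Our purpose is to give a
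simpler proof of their theorem.

\begin{theorem}[Main tower criterion]\label{thm:main}
Let $k/\F_q$ be a function field of genus $g$, let $T$ be a set of $t\ge1$
rational places of $k$, and let $S$ be a finite set of places disjoint from
$T$. Given integers $\nu_\gp\ge1$ for $\gp\in S$, write $f_\gp=\deg\gp$ and
\[
\gm=\sum_{\gp\in S}\nu_\gp\gp,\qquad
n_\gp=ef_\gp\left(\nu_\gp-1-\left\lfloor\frac{\nu_\gp-1}{p}\right\rfloor\right),
\qquad d=1-t+\sum_{\gp\in S}n_\gp .
\]
Denote by $K$ the largest elementary abelian $p$-extension of $k$ that has
conductor at most $\gm$ and is completely split at $T$. Suppose that
\begin{equation}\label{eq:main}
P(\tau):=1-d\tau+\Biggl(d+t-1+\sum_{\gp\in S}\binom{n_\gp}{2}\Biggr)\tau^2
+\sum_{\gp\in S}n_\gp\tau^p\le0
\end{equation}
for some $\tau\in(0,1)$. Then $K$ has an infinite $(T,p)$-class field tower,
and
\[
A(q)\ge\frac{t}{g-1+\frac{1}{2[K:k]}\sum_\chi\deg\gf_\chi}
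\ge\frac{t}{g-1+\frac12\sum_{\gp\in S}f_\gp\nu_\gp}.
\]
Here $\gf_\chi$ is the Artin conductor, and the sum is over the characters
$\chi$ of $\Gal(K/k)$.
\end{theorem}

The statement in \cite{MXX} has strict inequality in \eqref{eq:main}, and it
also assumes $S\neq\emptyset$ and $d\ge1$, both of which follow from
\eqref{eq:main}. Applied to the function fields chosen there, the criterion
gives the following bounds \cite[Theorem 1.2]{MXX}.

\begin{corollary}\label{cor:bounds}
One has $A(2)\ge0.317779\cdots$ and $A(3)\ge0.496074\cdots$.
\end{corollary}

Suppose that the tower stops at a field $L$. Following Kuhnt, we study
$G=\Gal(L/k)$ and separate its local relations from the others. We show that
$G$ needs $\delta\ge d$ generators, and that it is defined by the relations
of its \emph{inertia} groups together with at most $\delta+t-1$ further
relations. To count the latter, we extend the constants to $\Fb$. There all
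unwanted ramification can be removed by subtracting a single function, and
one dimension count brings us back to $\F_q$.

The ingredients have earlier sources. Shusterman \cite{Shusterman} compared
Frobenius invariants with coinvariants to count the relations of the
unramified fundamental group of a projective curve; our argument can be
viewed as a version of his that allows wild ramification and split places.
The use of additive Galois cohomology for embedding problems in
characteristic $p$ goes back to Witt \cite{Witt}, and Harbater
\cite{Harbater} studied solutions with prescribed local behaviour. Weighting
local commutators and powers by their degrees is the idea of \cite{MXX}, and
of Hajir, Maire and Ramakrishna \cite{HMR} for number fields.

The paper is arranged as follows. Section \ref{sec:2} recalls the standard
tools and proves two lemmas on Artin--Schreier classes. Generators are
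counted in Section \ref{sec:3} and relations in Section \ref{sec:4}.
Section \ref{sec:5} completes the proof of Theorem \ref{thm:main}.
Section \ref{sec:6} deduces Corollary \ref{cor:bounds} and compares the proof
with the earlier one.

\section{Zassenhaus degrees and Artin--Schreier classes}\label{sec:2}

Dimensions are taken over $\Fp$ unless stated otherwise.

\subsection{The Golod--Shafarevich theorem}
Let $G$ be a finite $p$-group and $d_p(G)$ its minimal number of generators.
Write $G=\cF/R$ with $\cF$ free pro-$p$ of rank $d_p(G)$, and let $J$ be the
augmentation ideal of $\Fp[[\cF]]$. The Zassenhaus degree of $x\in\cF$ is
$D(x)=\sup\{n:x-1\in J^n\}$. Commutators have degree at least $2$, and
$p$-th powers have degree at least $p$. Every element of
$R\subseteq\cF^p[\cF,\cF]$ has degree at least $2$.

Put $M=R/R^p[R,\cF]$. Pushing out $1\to R\to\cF\to G\to1$ along a linear form
$\psi:M\to\Fp$ gives a central extension $E_\psi$ of $G$ by $\Fp$. We quote
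two classical results.

\begin{proposition}[{\cite[Chapter I, \S4.3]{SerreGC}}]\label{prop:pres}
The map $\psi\mapsto[E_\psi]$ is an isomorphism
$\Hom(M,\Fp)\to H^2(G,\Fp)$. A subset of $R$ whose image spans $M$ generates
$R$ as a closed normal subgroup of $\cF$.
\end{proposition}

\begin{theorem}[Golod--Shafarevich, Vinberg; see
{\cite[Chapter 7]{Koch}, \cite{HMR}}]\label{thm:GS}
Let $G=\cF/R$ be a finite $p$-group as above. If a finite set $\mathcal R$
generates $R$ as a closed normal subgroup of $\cF$, then
\[
1-d_p(G)\tau+\sum_{r\in\mathcal R}\tau^{D(r)}>0
\qquad\text{for all }\tau\in(0,1).
\]
\end{theorem}

\subsection{Polar parts}\label{subsec:polar}
For a field $E$ of characteristic $p$, put $\wp(x)=x^p-x$ and
$H^1(E)=E/\wp E$. Artin--Schreier theory identifies $H^1(E)$ with the group
of continuous $\Fp$-valued characters of the absolute Galois group of $E$.

If $E=\kappa((\pi))$ with $\kappa$ perfect, each class is represented by a
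finite sum
\[
c_0+\sum_{j>0,\ p\nmid j}c_j\pi^{-j}\qquad(c_j\in\kappa).
\]
The sum over $j>0$ is determined by the class, and we call it the
\emph{polar part}. The character is unramified if its polar part is zero.
Otherwise its conductor exponent is $1+\max\{j:c_j\ne0\}$; see
\cite[\S3.7]{Stich}. If $\kappa$ is algebraically closed, then
$\kappa[[\pi]]=\wp(\kappa[[\pi]])$, so unramified classes are zero.

For a function field $F$ with full constant field $\F_q$, put
$\bar F=F\otimes_{\F_q}\Fb$. We write $\bar F_v$ for its completion at a
place $v$ and $\cO_v$ for the valuation ring of $\bar F_v$. The next lemma is
classical; compare \cite{HW}.

\begin{lemma}\label{lem:polar}
The map $\lambda_F:H^1(\bar F)\to\bigoplus_vH^1(\bar F_v)$ is surjective and
has finite kernel.
\end{lemma}

\begin{proof}
Define $W$ by the exact sequence
\[
0\longrightarrow\bar F/\Fb\longrightarrow\bigoplus_v\bar F_v/\cO_v
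\longrightarrow W\longrightarrow0 .
\]
By Riemann--Roch, $W$ has finite dimension $g(F)$ over $\Fb$. In coordinates,
$\wp$ acts on $W$ by $(x_i)\mapsto C(x_i^p)-(x_i)$ for some matrix $C$. This
endomorphism of the algebraic group $W$ has differential $-1$, so its kernel
is finite. Its image is then a closed subgroup of full dimension, and hence
equals $W$. Since $\wp$ is surjective on $\Fb$ and on each $\cO_v$, the snake
lemma gives the exact sequence
\[
\ker(\wp|_W)\longrightarrow H^1(\bar F)\xrightarrow{\ \lambda_F\ }
\bigoplus_vH^1(\bar F_v)\longrightarrow W/\wp W=0.\qedhere
\]
\end{proof}

\subsection{Frobenius descent}
Let $\varphi$ be the automorphism of $\bar F$ that fixes $F$ and raises
constants to the $q$-th power. It permutes the completions $\bar F_v$ and
commutes with $\lambda_F$. Let $\rho_F:H^1(F)\to H^1(\bar F)$ be the natural
map. Its kernel consists of the characters of $\Gal(\Fb/\F_q)$. Thus
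$\ker\rho_F$ has dimension one, and its nonzero elements split at no rational
place of $F$. A uniformizer of $F$ remains a uniformizer of $\bar F$, so
$\rho_F$ preserves polar parts.

\begin{lemma}\label{lem:descent}
Let $V\subseteq H^1(\bar F)$ be a finite $\varphi$-stable subspace, and let
$\theta$ be a linear map defined on $V$ such that $\theta\circ\varphi=\theta$.
Then
\[
\dim\rho_F^{-1}(V)\ge1+\dim\theta(V).
\]
\end{lemma}

\begin{proof}
We have $\dim V^\varphi=\dim V/(\varphi-1)V\ge\dim\theta(V)$. As
$\dim\ker\rho_F=1$, it remains to show that every $\varphi$-fixed class lies
in the image of $\rho_F$. Suppose that $\varphi a-a=\wp b$ with
$a,b\in\bar F$. The map $\varphi-1$ is surjective on $\Fb$, hence on
$F\otimes\Fb$, so $b=\varphi z-z$ for some $z\in\bar F$. Then $a-\wp z$ is
fixed by $\varphi$ and therefore lies in $F$.
\end{proof}

\section{Lower bound for the number of generators}\label{sec:3}

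We first apply Lemma \ref{lem:descent} to $k$. This recovers the known rank
estimates for ray class fields used in \cite{DM}.

\begin{proposition}\label{prop:gen}
In the notation of Theorem \ref{thm:main}, the group $\Gal(K/k)$ is finite of
rank at least $d$, and its inertia group at $\gp\in S$ has rank at most
$n_\gp$.
\end{proposition}

\begin{proof}
For $\gp\in S$, write $k_\gp=\F_{q^{f_\gp}}((\pi))$, and let
$\cP_\gp\subset k_\gp$ be the space of sums
$\sum_{0<j<\nu_\gp,\,p\nmid j}c_j\pi^{-j}$ with $c_j\in\F_{q^{f_\gp}}$. It has
dimension $n_\gp$. The diagonal maps $k_\gp\to\prod_{v\mid\gp}\bar k_v$ embed
$\cP=\bigoplus_{\gp\in S}\cP_\gp$ in $\bigoplus_vH^1(\bar k_v)$, and $\varphi$
fixes the image pointwise.

By Lemma \ref{lem:polar}, the $\varphi$-stable space $V=\lambda_k^{-1}(\cP)$
is finite and maps onto $\cP$. By Section \ref{subsec:polar}, the finite
space $\rho_k^{-1}(V)$ consists exactly of the characters of conductor at
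most $\gm$. Lemma \ref{lem:descent} with $\theta=\lambda_k$ shows that its
dimension is at least $1+\sum n_\gp$. The character group of $\Gal(K/k)$ is
cut out of it by $t$ linear conditions, namely vanishing on the Frobenius
elements at $T$. So its dimension is at least $d$.

Finally, the inertia group at $\gp$ is dual to the quotient of this character
group by the characters unramified at $\gp$. Taking polar parts embeds that
quotient in $\cP_\gp$.
\end{proof}

\section{Upper bound for the relations not coming from inertia}\label{sec:4}

We now apply Lemma \ref{lem:descent} to the top field of a finite tower. No
assumption on the ramification of $L/k$ is needed here.

\begin{theorem}\label{thm:rel}
Let $L/k$ be a finite Galois $p$-extension with group $G$, completely split
at a set $T$ of $t\ge1$ rational places. Assume that $L$ has no unramified
cyclic extension of degree $p$ in which all places above $T$ split. Let
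$B\subseteq H^2(G,\Fp)$ be the space of classes whose restriction to every
inertia group of $L/k$ is zero. Then
\[
\dim B\le d_p(G)+t-1 .
\]
\end{theorem}

\begin{proof}
Since $L$ has a rational place, its full constant field is $\F_q$. Hence
$G=\Gal(\bar L/\bar k)$, and $G$ commutes with $\varphi$. By Lemma
\ref{lem:polar},
\[
V=(\ker\lambda_L)^G\subseteq H^1(\bar L)
\]
is a finite $\varphi$-stable space. We write $\partial$ for the coboundary
operator on cochains with values in the additive group $\bar L$; it commutes
with $\wp$ and $\varphi$. By the normal basis theorem, $H^i(I,\bar L)=0$ for
all $i\ge1$ and all subgroups $I\subseteq G$.

\medskip
\noindent\textbf{Step 1. The transgression is Frobenius invariant.}
If the class of $a\in\bar L$ in $H^1(\bar L)$ is fixed by $G$, then
$\partial a=\wp b$ for some $1$-cochain $b$. As $\wp(\partial b)=0$, the
$2$-cocycle $\partial b$ takes values in $\Fp$. Another choice of $b$ differs
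by an $\Fp$-valued cochain, and replacing $(a,b)$ by
$(a+\wp z,b+\partial z)$ does not change $\partial b$. We obtain a
well-defined linear map
\[
\tg:H^1(\bar L)^G\longrightarrow H^2(G,\Fp),\qquad[a]\longmapsto[\partial b],
\]
which vanishes on the classes of elements of $\bar k$. The pair
$(\varphi a,\varphi b)$ gives the cocycle $\varphi(\partial b)=\partial b$, so
$\tg\circ\varphi=\tg$.

\medskip
\noindent\textbf{Step 2. We have $B\subseteq\tg(V)$.}
Let $c$ be a cocycle representing a class in $B$. Since $H^2(G,\bar L)=0$, we
can write $c=\partial b$. Then $\partial(\wp b)=\wp c=0$, so
$\wp b=\partial a$ for some $a\in\bar L$. Thus $[a]$ is fixed by $G$ and
$\tg[a]=[c]$.

For each place $v$ of $\bar k$, choose a place $w$ of $\bar L$ above it. We
claim that
\begin{equation}\label{eq:local}
a\equiv a_v\pmod{\wp\bar L_w}\qquad\text{for some }a_v\in\bar k_v .
\end{equation}
If $a$ is regular at $w$, which holds for almost all $v$, take $a_v=0$.
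Otherwise, let $I=\Gal(\bar L_w/\bar k_v)$. The residue fields are
algebraically closed and constant extensions are unramified, so $I$ is an
inertia group of $L/k$. Hence $c|_I=\partial u$ for an $\Fp$-valued cochain
$u$. Now $b|_I-u$ is a $1$-cocycle, so it equals $\partial z$ for some
$z\in\bar L$. On $I$ we get
\[
\partial(a-\wp z)=\wp b-\wp(b-u)=0 .
\]
Therefore $a_v=a-\wp z$ lies in $\bar k_v$, which proves \eqref{eq:local}.

By Lemma \ref{lem:polar}, there is $a_0\in\bar k$ with
$a_0\equiv a_v\pmod{\wp\bar k_v}$ for all $v$. The class $[a-a_0]$ vanishes at
each chosen place $w$. Being fixed by $G$, it vanishes at every place of
$\bar L$. Thus $[a-a_0]\in V$ and $\tg[a-a_0]=[c]$.

\medskip
\noindent\textbf{Step 3. We have $\dim\rho_L^{-1}(V)\le d_p(G)+t$.}
Let $\sigma_1,\dots,\sigma_\delta$ generate $G$, where $\delta=d_p(G)$. Choose
places $\gP_1,\dots,\gP_t$ of $L$, one above each place of $T$. The characters
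in $\rho_L^{-1}(V)$ are everywhere unramified, so splitting at a given place
is one linear condition on them. It therefore suffices to show that
$\chi\in\rho_L^{-1}(V)$ is zero if it splits at
\[
\gP_1,\dots,\gP_t,\quad\sigma_1^{-1}\gP_1,\dots,\sigma_\delta^{-1}\gP_1 .
\]
Since $G$ fixes $V$ pointwise, $\sigma_i\chi-\chi$ lies in $\ker\rho_L$. It
also splits at the rational place $\gP_1$, so it is zero. Hence $\chi$ is
fixed by $G$, and so it splits at every place above $T$. By the assumption on
$L$, we have $\chi=0$.

\medskip
By Step 1, Lemma \ref{lem:descent} applies with $\theta=\tg$. Together with
Steps 2 and 3, it gives
\[
1+\dim B\le1+\dim\tg(V)\le\dim\rho_L^{-1}(V)\le d_p(G)+t.\qedhere
\]
\end{proof}

\section{The proof of the tower criterion}\label{sec:5}

Recall that the $(T,p)$-class field tower is the sequence
$K=K_0\subseteq K_1\subseteq\cdots$, where $K_{i+1}$ is the largest unramified
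abelian $p$-extension of $K_i$ that is completely split above $T$. Let $L$ be
its union. Each step is canonical, so $L/k$ is Galois.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $G=\Gal(L/k)$ is finite. Then $L$ satisfies the hypotheses of
Theorem \ref{thm:rel}, and $\delta=d_p(G)\ge d$ by Proposition \ref{prop:gen}.
Choose an inertia group $I_\gp\subseteq G$ for each $\gp\in S$; every
nontrivial inertia group is conjugate to one of these. As $L/K$ is
unramified, $I_\gp$ is isomorphic to the inertia group of $K/k$ at $\gp$. So
it is elementary abelian of rank at most $n_\gp$.

Write $G=\cF/R$ as in Section \ref{sec:2}, and lift a basis of each $I_\gp$ to
elements $x_{\gp,i}\in\cF$. Then $R$ contains the elements
\begin{equation}\label{eq:relations}
[x_{\gp,i},x_{\gp,j}]\quad(i<j),\qquad x_{\gp,i}^{\,p}.
\end{equation}
Suppose that $\psi\in\Hom(M,\Fp)$ vanishes on all of them. For each $\gp$, the
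images of the $x_{\gp,i}$ in $E_\psi$ then commute and have order dividing
$p$, so they split $E_\psi$ over $I_\gp$. Hence $[E_\psi]\in B$. By
Proposition \ref{prop:pres} and Theorem \ref{thm:rel}, the elements
\eqref{eq:relations} span a subspace of $M$ of codimension at most
$\delta+t-1$.

Adding at most $\delta+t-1$ elements of $R$ to \eqref{eq:relations} therefore
gives a system of defining relations for $G$. The added elements have degree
at least $2$, and Theorem \ref{thm:GS} yields
\begin{align*}
0&<1-\delta\tau+(\delta+t-1)\tau^2
+\sum_{\gp\in S}\left(\binom{n_\gp}{2}\tau^2+n_\gp\tau^p\right)\\
&=P(\tau)-(\delta-d)\tau(1-\tau)\le P(\tau).
\end{align*}
This contradicts \eqref{eq:main}, so the tower is infinite.

Consequently $L/K$ has finite subextensions $K'$ of arbitrarily large degree.
Each has at least $t[K':k]$ rational places, so $g(K')\to\infty$ by the
Hasse--Weil bound. The Hurwitz formula gives $g(K')-1=[K':K](g(K)-1)$. Hence
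$g(K)>1$ and $A(q)\ge t[K:k]/(g(K)-1)$. The first stated bound now follows
from the conductor-discriminant formula \cite[Chapter VI]{SerreLF}
\begin{equation}\label{eq:genus}
2g(K)-2=[K:k](2g-2)+\sum_\chi\deg\gf_\chi ,
\end{equation}
and the second follows from $\gf_\chi\le\gm$.
\end{proof}

\section{Lower bounds over small prime fields}\label{sec:6}

\subsection{The constants \texorpdfstring{$A(2)$ and $A(3)$}{A(2) and A(3)}}
For completeness we deduce Corollary \ref{cor:bounds}, using the examples of
\cite[Section 6]{MXX}. Fix $\gp\in S$ and put $Q=q^{f_\gp}$. The characters of
$\Gal(K/k)$ for which $i$ given coefficients of the polar part at $\gp$ vanish
form a subgroup of index at most $Q^i$. So the average conductor exponent at
$\gp$ is at most
\begin{equation}\label{eq:average}
2-2Q^{-1}\quad\text{if }\nu_\gp=2,\qquad\qquad
3-Q^{-1}-2Q^{-2}\quad\text{if }\nu_\gp=p=3 .
\end{equation}

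\begin{proof}[Proof of Corollary \ref{cor:bounds}]
\emph{The case $q=2$.} Let $k_0=\F_2(x,y)$ with $y^2+(x^3+x+1)y=x^2+x$. This
field has genus $2$, six rational places and no place of degree $2$. Its
$L$-polynomial is thus $1+3X+5X^2+6X^3+4X^4$, which gives $1$, $6$ and $13$
places of degrees $4$, $5$ and $6$. Fix places $P_4,P_5,P_6$ of these degrees.

Label the poles of $x$ so that $y$ has a triple pole at $\infty_1$ and a
simple zero at $\infty_2$. The function $u=(x^4+x^3+x^2+x)y+x^2+x+1$ has poles
of orders $7$ and $3$ there. Its norm to $\F_2(x)$ is
$(x^3+x+1)(x^7+x^3+1)$, so its zero divisor is $P_3+P_7$ with $\deg P_i=i$.
For $h$ in the span of $1,x,x^2,x^3,y$, put $a_h=(x^2+x)h/u^2$. This function
has pole divisor at most $2P_3+2P_7$. It vanishes at all six rational places,
and to order at least $9$ at $\infty_1$.

Suppose that $a_h=\wp z$ with $z\in k_0$. We may assume $z(\infty_1)=0$, and
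then $uz\in\mathcal L(3\infty_2-2\infty_1)$. This Riemann--Roch space is zero,
because $\mathcal L(3\infty_2)$ is spanned by $1$ and $y+x^3+x+1$, and the
latter has a simple zero at $\infty_1$. Hence $h=0$.

The $a_h$ therefore define an elementary abelian extension $k/k_0$ of degree
$32$, with $192$ rational places and conductor at most $2P_3+2P_7$. Polar
parts at $P_3$ lie in $\F_8\pi^{-1}$, so the ramification index there is at
most $8$ and at most $28$ characters ramify there. The conductor-discriminant
formula gives $2g(k)-2\le64+28\cdot6+31\cdot14$, that is, $g(k)\le334$.

All residue degrees in $k/k_0$ are $1$ or $2$. So we can choose $S$ to consist
of places above $P_3,P_4,P_5,P_6$ with total degrees $12,128,120,12$ and
individual degrees at most $6,8,10,12$, respectively. Take $\nu_\gp=2$ and
$t=192$. Then $d=81$ and $P(\tau)\le1-81\tau+1628\tau^2$, which is negative at
$\tau=1/40$. Theorem \ref{thm:main} and \eqref{eq:average} give
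\[
A(2)\ge\frac{192}{333+12(1-2^{-6})+128(1-2^{-8})+120(1-2^{-10})+12(1-2^{-12})}
=0.317779\cdots.
\]

\emph{The case $q=3$.} As in \cite{MXX}, we take from
\cite[proof of Proposition 5.6]{DM} a function field $k/\F_3$ of genus $601$
that has $567$, $162$ and $1809$ places of degrees $1$, $8$ and $9$. Put $43$
places of degree $8$ and two of degree $9$ into $S$, and take $\nu_\gp=3$ and
$t=567$. Then $P(\tau)=1-158\tau+6190\tau^2+724\tau^3$, which is negative at
$\tau=1/79$. Hence
\[
A(3)\ge\frac{567}{600+172(3-3^{-8}-2\cdot3^{-16})+9(3-3^{-9}-2\cdot3^{-18})}
=0.496074\cdots.\qedhere
\]
\end{proof}

\subsection{Comparison with the previous proof}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in
\cite{MXX}, which extends the method of \cite{Kuhnt,DM}. Both proofs use
Proposition \ref{prop:pres}, Theorem \ref{thm:GS} and formula
\eqref{eq:genus}. They differ in three respects.

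First, \cite{MXX} solves embedding problems over $\F_q$, where polar parts
cannot be prescribed freely. The ramification of the solutions is lowered one
jump at a time, and the losses are tracked through idelic obstruction groups
and Herbrand functions \cite[Sections 3 and 4]{MXX}. Over $\Fb$ there is no
obstruction, and this process becomes the subtraction of $a_0$ in Step 2 of
Theorem \ref{thm:rel}.

Second, \cite{MXX} needs solutions that are split at $T$, and for this it
invokes a vanishing theorem for $H^2$ of a Galois group with restricted
ramification and prescribed splitting. Here the normal basis theorem supplies
the solutions, and the splitting conditions enter only through the count in
Step 3.

Third, \cite{MXX} restricts classes to decomposition groups. This calls for
unramified local cohomology and a case analysis of those groups, carried out
compatibly with a Zassenhaus filtration on $H^2$
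\cite[Sections 2.2, 2.3 and 5.1]{MXX}. We restrict to inertia groups, whose
relations \eqref{eq:relations} can be written down with their degrees
visible, so no filtration on cohomology is required.

\begin{thebibliography}{99}

\bibitem{BBGS} A.~Bassa, P.~Beelen, A.~Garcia and H.~Stichtenoth,
\emph{Towers of function fields over non-prime finite fields},
Mosc. Math. J. \textbf{15} (2015), 1--29.

\bibitem{DV} V.~G.~Drinfeld and S.~G.~Vl\u{a}du\c{t},
\emph{Number of points of an algebraic curve},
Funct. Anal. Appl. \textbf{17} (1983), 53--54.

\bibitem{DM} I.~Duursma and K.-H.~Mak,
\emph{On lower bounds for the Ihara constants $A(2)$ and $A(3)$},
Compos. Math. \textbf{149} (2013), 1108--1128.

\bibitem{HMR} F.~Hajir, C.~Maire and R.~Ramakrishna,
\emph{Cutting towers of number fields},
Ann. Math. Qu\'e. \textbf{45} (2021), 321--345; arXiv:1901.04354.

\bibitem{Harbater} D.~Harbater,
\emph{Embedding problems with local conditions},
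Israel J. Math. \textbf{118} (2000), 317--355.

\bibitem{HW} H.~Hasse and E.~Witt,
\emph{Zyklische unverzweigte Erweiterungsk\"orper vom Primzahlgrade $p$
\"uber einem algebraischen Funktionenk\"orper der Charakteristik $p$},
Monatsh. Math. Phys. \textbf{43} (1936), 477--492.

\bibitem{Ihara} Y.~Ihara,
\emph{Some remarks on the number of rational points of algebraic curves over
finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981),
721--724.

\bibitem{Koch} H.~Koch, \emph{Galois Theory of $p$-Extensions},
Springer, 2002.

\bibitem{Kuhnt} T.~Kuhnt,
\emph{Generalizations of Golod--Shafarevich and applications},
Ph.D. thesis, University of Illinois at Urbana-Champaign, 2002.

\bibitem{MXX} L.~Ma, C.~Xing and Z.~Xing,
\emph{Zassenhaus filtrations and Golod--Shafarevich methods for Ihara
constants}, arXiv:2610.33649 (2026).

\bibitem{NX} H.~Niederreiter and C.~Xing,
\emph{Towers of global function fields with asymptotically many rational
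places and an improvement on the Gilbert--Varshamov bound},
Math. Nachr. \textbf{195} (1998), 171--186.

\bibitem{Schoof} R.~Schoof,
\emph{Algebraic curves over $\F_2$ with many rational points},
J. Number Theory \textbf{41} (1992), 6--14.

\bibitem{SerreLF} J.-P.~Serre, \emph{Local Fields}, Springer, 1979.

\bibitem{Se83} J.-P.~Serre,
\emph{Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un
corps fini}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983),
397--402.

\bibitem{SerreGC} J.-P.~Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{Shusterman} M.~Shusterman,
\emph{Balanced presentations for fundamental groups of curves over finite
fields}, arXiv:1811.04192 (2018).

\bibitem{Stich} H.~Stichtenoth,
\emph{Algebraic Function Fields and Codes}, 2nd ed., Springer, 2009.

\bibitem{TVZ} M.~A.~Tsfasman, S.~G.~Vl\u{a}du\c{t} and T.~Zink,
\emph{Modular curves, Shimura curves, and Goppa codes, better than
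Varshamov--Gilbert bound}, Math. Nachr. \textbf{109} (1982), 21--28.

\bibitem{Witt} E.~Witt,
\emph{Konstruktion von galoisschen K\"orpern der Charakteristik $p$ zu
vorgegebener Gruppe der Ordnung $p^f$},
J. Reine Angew. Math. \textbf{174} (1936), 237--245.

\bibitem{XY} C.~Xing and S.~L.~Yeo,
\emph{Algebraic curves with many points over the binary field},
J. Algebra \textbf{311} (2007), 775--780.

\end{thebibliography}

\end{document}
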